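\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ordo}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
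\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\cprod}{\prod\nolimits^{\sigma}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Non-Gaussian height fluctuations in layered dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit shape and the scaling limit of the height function for a family of Aztec diamond dimer models with one arbitrary positive parameter in each vertical layer. The layers may be random, quasi-periodic or piecewise periodic, and their transfer matrices do not commute. The weights define a Jacobi matrix. Its density of states gives the limit shape, which may have infinitely many facets. The fluctuations converge to two independent Gaussian free fields, one on each half of the diamond, plus an independent random harmonic function whose law determines the Jacobi matrix. The limit is Gaussian if and only if this matrix has constant coefficients. In particular, i.i.d.\ layers give non-Gaussian quenched fluctuations, however weak the disorder is. The proof takes place near the point where the transfer matrices have rank one.
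\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

The large scale theory of \emph{planar dimer models} rests on periodicity of the edge weights. A periodic model has a spectral curve, which describes its frozen, rough and smooth phases \cite{KOS06} and its limit shapes \cite{KO07}. The Kenyon--Okounkov conjecture predicts that the height function fluctuates in the rough region as a \emph{Gaussian free field}. This is known in many cases, from Temperleyan domains \cite{Ken01} to the uniform Aztec diamond \cite{CJY15,BG18}; see \cite{Hua26} for recent work on polygons. For doubly periodic Aztec diamonds the limit shapes were found in \cite{CJ16,DK21,Ber21,BB23,BdT24}. Berggren and Nicoletti \cite{BN25} showed that smooth regions add to the free field a harmonic function governed by finitely many discrete Gaussian variables; see also \cite{CD26}.

Much less is known without periodicity, even for \emph{layered} weights, which remain periodic in one direction. Bufetov, Petrov and Zografos \cite{BPZ25} studied one-periodic Aztec diamonds with random layers, and Zografos \cite{Zog25} proved that their quenched fluctuations are still given by the free field. That model is a Schur process, so its transfer matrices have scalar symbols and commute. Moulard and Toninelli \cite{MT25} studied a layered model on the torus that is governed by products of non-commuting random $2\times2$ matrices. They found that disorder changes the phase diagram, and they list the scaling limit of the height function as an open problem. On the Aztec diamond, non-commuting layers cause difficulties already for the limit shape. Shea \cite{She25,She26} joined two two-periodic weightings along a vertical line. When this line is off-center, the limit shape on its smaller side is left as a conjecture in \cite{She26}. The formula of \cite{BdT24} for the inverse Kasteleyn matrix covers all positive weights, but in terms of a curve that in general changes with the size of the diamond.

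In this paper we find the limit shape and the scaling limit of the height function for a class of Aztec diamonds with non-commuting layers. The class is that of \cite{Ber21,BBr26} with the horizontal periodicity removed, and it contains Shea's model. We show that \emph{the Gaussian limit is unstable under layered disorder}: the macroscopic fluctuations are non-Gaussian, and they remember the individual layers near the middle of the diamond.

The starting point is an observation of Berggren and Bradinoff \cite{BBr26}. At the point $z=1$, which corresponds to a turning point, all the transfer matrices have rank one. Their product therefore splits into a scalar and a projection that depends only on neighboring weights, and this projection survives in the scaling limit. In \cite{BBr26} it produces the marks of a marked GUE-corners process. We use the same splitting on a fixed neighborhood of $z=1$, where it holds uniformly over all sequences of weights. We then show that this neighborhood controls the height function in the whole diamond, so that no spectral curve is needed.

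\subsection{The layered Aztec diamond and its height function}\label{sec:model}

The Aztec diamond graph of size $2N$ has black and white vertices
\[
\rb_{i,j}=(2i,2j+1),\quad |i|\le N,\ 0\le j<2N,\qquad
\rw_{i,j}=(2i-1,2j),\quad -N<i\le N,\ 0\le j\le 2N,
\]
with edges between diagonal neighbors. An edge lies in \emph{layer} $x$ if its endpoints have first coordinates $x-1$ and $x$. Let $(c_x)_{x\in\ZZ}$ be positive numbers, which may depend on $N$. An edge in layer $x$ with white endpoint $\rw_{i,j}$ has weight
\[
1\ \text{ if its black endpoint is above }\rw_{i,j},\qquad c_x^{(-1)^j}\ \text{ if it is below}.
\]
We choose a perfect matching with probability proportional to the product of its weights. If the $c_x$ are random, we always condition on them.

We put a \emph{particle} at each black vertex that is matched to the left, and a \emph{hole} at the other black vertices. For $u\in(-1,1)$ and $v\in[0,1]$ let
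\[
H_N(u,v)=\#\{\text{particles }\rb_{i,j}:\ i=\lfloor uN\rfloor,\ \lfloor j/2\rfloor\ge vN\}.
\]
Up to a sign and a deterministic term, this is the usual height function with unit steps.

\subsection{The Jacobi matrix and the action function}

A \emph{Jacobi matrix} is a bounded operator $(Jy)_i=a_{i-1}y_{i-1}+b_iy_i+a_iy_{i+1}$ on $\ell^2(\ZZ)$ with $a_i>0$ and $b_i\in\RR$. We write $J_I$ for its restriction to an interval $I$. To the weights we attach the Jacobi matrix $J^{(N)}$ given by
\begin{equation}\label{eq:jacobi}
a_i=\frac{1}{\ell_i\sqrt{M_iM_{i+1}}},\quad b_i=\frac{\ell_{i-1}^{-1}+\ell_i^{-1}}{M_i},\qquad\text{where}\quad M_i=c_{2i-1}+c_{2i},\quad \ell_i=c_{2i}^{-1}+c_{2i+1}^{-1}.
\end{equation}
The matrices of this form are exactly the Jacobi matrices with spectrum in $[0,1]$, see Lemma~\ref{lem:range}. Let $\nu_u^N$ put mass $1/N$ at each eigenvalue of $J^{(N)}_I$, where $I=(0,\lfloor uN\rfloor]$ if $u>0$ and $I=(\lfloor uN\rfloor,0]$ if $u\le0$. The following is assumed throughout.

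\begin{assumption}\label{ass}
As $N\to\infty$, each entry of $J^{(N)}$ converges to the corresponding entry of a Jacobi matrix $J$, and $\nu_u^N$ converges weakly to a measure $\nu_u$ for every $u\in[-1,1]$.
\end{assumption}

Suppose, for instance, that $J^{(N)}=J$ has stationary ergodic coefficients. Then the assumption holds almost surely with $\nu_u=|u|\nu$. Here $\nu$ is the \emph{density of states}, a deterministic probability measure whose support is the spectrum of $J$ \cite[Chapter 5]{Tes00}. We call this the \emph{ergodic case}.

For $\zeta$ in the upper half plane $\HH$ we define the \emph{action function}
\[
S(\zeta;u,v)=v\log\zeta+(1-v)\log(\zeta-1)-\int\log(\zeta-s)\dd\nu_u(s).
\]
It has at most one critical point $\Omega(u,v)$ in $\HH$. We call the set of $(u,v)$ for which there is one the \emph{rough region}. In Section~\ref{sec:omega} we extend $\Omega$ to all other $(u,v)$, where it is real.

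\subsection{The limiting fields}\label{sec:fields}

The Gaussian free field on $\HH$ is the centered Gaussian generalized function with covariance
\[
\mathcal G(\zeta,\zeta')=\frac1{2\pi}\log\left|\frac{\zeta-\overline{\zeta'}}{\zeta-\zeta'}\right|.
\]
The second field is built from $J$. Let $\Pi$ be the orthogonal projection onto $\ell^2(\{1,2,\dots\})$. Let $s_r$ be the eigenvalues of $J_{(-n,n]}$, with orthonormal eigenvectors $\psi_r$. Consider the determinantal process on the $s_r$ with the projection kernel $\langle\psi_r,\Pi\psi_{r'}\rangle$, and let $X_n(f)$ be the sum of $f$ over its points minus the mean. For real polynomials $f$, the variables $X_n(f)$ converge jointly to variables $X(f)$, and $X$ extends by continuity to $C^1[0,1]$, see Lemma~\ref{lem:X}. We set
\[
\mathfrak h(\zeta)=\frac1\pi X\big(\arg(\zeta-\cdot\,)\big),\qquad \zeta\in\HH.
\]
This is a random harmonic function. The field $X$ is the limit of linear statistics of orthogonal polynomial ensembles found by Breuer and Duits \cite{BrD17}. Non-Gaussian instances of it appear in the work of Pastur \cite{Pas06} on multi-cut matrix models.

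\subsection{Main results}

\begin{theorem}[Theorem \ref{thm:shape}]\label{thm:intro_shape}
The function $H_N/N$ converges uniformly, in probability, to
\begin{equation}\label{eq:shape}
h(u,v)=\begin{cases}\frac1\pi\im S(\Omega(u,v);u,v),&u\le0,\\[2pt] 2(1-v)-\frac1\pi\im S(\Omega(u,v);u,v),&u>0.\end{cases}
\end{equation}
In the ergodic case, every gap in the spectrum of $J$ gives a facet of $h$.
\end{theorem}

This gives the limit shape left open in \cite{She26} (Example~\ref{ex:split}). It also gives limit shapes with infinitely many facets (Example~\ref{ex:cantor}). Our main result concerns the fluctuations.

\begin{theorem}[Theorem \ref{thm:fluct}]\label{thm:intro_fluct}
Let $\mathfrak g^+$ and $\mathfrak g^-$ be Gaussian free fields on $\HH$, independent of each other and of $\mathfrak h$. Then
\[
H_N(u,v)-\EE H_N(u,v)\longrightarrow \Big(\tfrac1{\sqrt\pi}\,\mathfrak g^{\pm}+\mathfrak h\Big)(\Omega(u,v)),
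\]
with the sign $+$ for $u>0$ and $-$ for $u\le0$. The convergence holds in distribution and in moments, jointly for integrals against polynomials along finitely many vertical lines.
\end{theorem}

The measures $\nu_u$ are averages over many layers, and they enter only through $\Omega$. The matrix $J$ is microscopic data, since it describes the layers at bounded distance from the middle. None of its entries is lost in the limit.

\begin{theorem}[Corollary \ref{cor:nongauss}]\label{thm:intro_rigid}
The law of the limit in Theorem~\ref{thm:intro_fluct} determines $J$. On any one vertical line, the limit is Gaussian if and only if $a_i$ and $b_i$ do not depend on $i$. If the $c_x$ are i.i.d.\ and not deterministic, then almost surely the limit is non-Gaussian on every vertical line.
\end{theorem}

This is in contrast with the commuting case \cite{Zog25}. It also differs from the periodic case \cite{BN25}, where the non-Gaussian part comes from smooth regions. Here a single modified layer in the uniform Aztec diamond is enough to destroy the Gaussian limit (Example~\ref{ex:defect}).

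\subsection{Outlook on further developments}

Our results are macroscopic. We identify the regions of the diamond through the limit shape and the fluctuations, and we do not study the decay of local correlations. The model of \cite{MT25} lives on a torus and has its layers along a lattice axis. Thus we answer the question of \cite{MT25} for the layered Aztec diamond, and not for that model itself.

Heuristically, the middle of the diamond is special because half of the vertices there carry particles, a density that matches the vertical period. Two questions seem natural. One is to describe the edge of a facet when the nearby eigenfunctions of $J$ are localized. The other is to treat layers whose transfer matrices degenerate at different values of $z$, for which the formula of Section~\ref{sec:kernel} is no longer available.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} contains a formula for the correlation kernel that holds for every sequence $(c_x)$. In Section~\ref{sec:main} we deduce the main results from a limit theorem for cumulants and from two properties of $X$. The limit theorem is proved in Section~\ref{sec:asymptotics}, and the field $X$ is studied in Section~\ref{sec:X}.

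\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:particles}--\ref{sec:kernel} the size $N$ is fixed, and we write $J$ for $J^{(N)}$.

\subsection{The particle system and its cumulants}\label{sec:particles}

Let $K(\rw,\rb)$ be the weight of the edge $\rw\rb$, with a minus sign on the edges $\rw_{i,j}\rb_{i,j}$. Every face contains one such edge, so $K$ is a Kasteleyn matrix. It is invertible, and by \cite{Ken97} the probability that given edges $\rw_p\rb_p$ belong to the matching is $\det(K^{-1}(\rb_p,\rw_q)K(\rw_q,\rb_q))_{p,q}$. By multilinearity, the particles form a determinantal process with kernel
\begin{equation}\label{eq:L}
L(\rb,\rb')=\sum_{\rw\text{ to the left of }\rb'}K^{-1}(\rb,\rw)K(\rw,\rb').
\end{equation}

Let $\mathcal C_k$ be the set of $k$-cycles on $\{1,\dots,k\}$. For $\sigma\in\mathcal C_k$ we write $\cprod B_p=B_1B_{\sigma(1)}\cdots B_{\sigma^{k-1}(1)}$. We denote joint cumulants by $\kappa$. We will use a standard formula in the following form.

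\begin{lemma}\label{lem:cumulant}
Consider a determinantal process on a finite set with kernel $L$. Let $Z_p$ be the sum of a function $f_p$ over its points, and view $f_p$ as a diagonal matrix. Then
\[
\kappa(Z_1,\dots,Z_k)=(-1)^{k-1}\sum_{\sigma\in\mathcal C_k}\Tr\cprod f_p\,(L-\one_{p<\sigma(p)}).
\]
\end{lemma}

\begin{proof}
The probability that $x_1,\dots,x_k$ are all occupied equals $\det(L(x_p,x_q)-\one_{p<q}\delta_{x_p,x_q})$, even if some points coincide. Indeed, if $p<q$ are consecutive occurrences of one point, then row $q$ minus row $p$ is the $q$th unit vector, so the index $q$ may be deleted. Expanding the determinant writes each joint moment as a sum over permutations of products over their cycles. The cumulant is the part with a single cycle.
\end{proof}

\subsection{The transfer matrices near the rank-one point}

For a function $\psi$ on the black vertices, set $\psi_i(z)=\sum_mz^m(\psi(\rb_{i,2m}),\psi(\rb_{i,2m+1}))^T$. With the same notation on the white vertices,
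\begin{equation}\label{eq:K}
(K\psi)_i=\phi_{2i-1}\psi_{i-1}-\adj(\phi_{2i})\psi_i,\qquad \phi_x(z)=\begin{pmatrix}1&c_xz\\c_x^{-1}&1\end{pmatrix}.
\end{equation}
Each $\phi_x$ has rank one at $z=1$. We send this point to infinity by setting $\zeta=z/(z-1)$, and we multiply all $\psi_i$ by $(\zeta-1)^{N-1}$. Then $z^m$ becomes $\zeta^m(\zeta-1)^{N-1-m}$. The functions on one black column now form the space $V$ of $\CC^2$-valued polynomials in $\zeta$ of degree less than $N$. Multiplication by $m/N=\lfloor j/2\rfloor/N$ becomes the operator
\[
\sD=\frac1N\big(\zeta(1-\zeta)\partial_\zeta+(N-1)\zeta\big).
\]

Write $\psi_i=(\xi_i,\eta_i)^T$. In column $i$ we use the coordinates $Y_i=\eta_i-\xi_i/c_{2i}$ and $Y_{i+1}=\eta_i+\xi_i/c_{2i+1}$, so that $Y_{i+1}-Y_i=\ell_i\xi_i$. The second row of the equation $(K\psi)_i=0$ says that columns $i-1$ and $i$ give the same value of $Y_i$. The first row then reads
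\begin{equation}\label{eq:string}
\xi_i-\xi_{i-1}=-\zeta M_iY_i.
\end{equation}
This is the equation of a Stieltjes string with masses $M_i$ and lengths $\ell_i$. In terms of $y_i=(-1)^i\sqrt{M_i}\,Y_i$ it says that $(Jy)_i=\zeta y_i$. From now on we use the coordinates $(y_i,y_{i+1})^T$ in column $i$. This change of coordinates does not depend on $\zeta$, so it affects neither $V$ nor $\sD$. It turns $\adj(\phi_{2i})^{-1}\phi_{2i-1}$ into
\[
A_i(\zeta)=\begin{pmatrix}0&1\\-a_{i-1}/a_i&(\zeta-b_i)/a_i\end{pmatrix}.
\]
Define $T_{i,i'}$ by $T_{i,i}=I$ and $T_{i,i'}=A_iT_{i-1,i'}$. It is a polynomial in $\zeta$ of degree at most $|i-i'|$.

\begin{lemma}\label{lem:range}
A Jacobi matrix is of the form \eqref{eq:jacobi} if and only if $0\le J\le1$.
\end{lemma}

\begin{proof}
If $J$ is given by \eqref{eq:jacobi} and $y$ has finite support, then by the Cauchy--Schwarz inequality
\[
0\le\langle y,Jy\rangle=\sum_i\frac{|Y_{i+1}-Y_i|^2}{\ell_i}\le\sum_i\big(c_{2i}|Y_i|^2+c_{2i+1}|Y_{i+1}|^2\big)=\|y\|^2.
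\]
Conversely, a Jacobi matrix with $J\le1$ has a positive solution of $Jy=y$ \cite[Section 2.3]{Tes00}. Applying this also to $1-J$, conjugated by the signs $(-1)^i$, we get a solution of $Jy'=0$ with $(-1)^iy_i'>0$. The numbers $M_i=(y_i')^2$ and $\ell_i=(a_i\sqrt{M_iM_{i+1}})^{-1}$ then satisfy the first two equations in \eqref{eq:jacobi}. Define $Y_i$ and $\xi_i$ from the positive solution $y$, and put $c_{2i}=-\xi_i/Y_i$ and $c_{2i+1}=\xi_i/Y_{i+1}$. These are positive because $Y_i$ alternates in sign. The last two equations in \eqref{eq:jacobi} follow from \eqref{eq:string} at $\zeta=1$ and from $Y_{i+1}-Y_i=\ell_i\xi_i$.
\end{proof}

The next lemma extends the rank-one factorization of \cite{BBr26} from $\zeta=\infty$ to $|\zeta|\ge2$. We use the Weyl functions
\[
\alpha_i(\zeta)=a_i\big((\zeta-J_{(-\infty,i]})^{-1}\big)_{i,i},\qquad \beta_i(\zeta)=a_i\big((\zeta-J_{(i,\infty)})^{-1}\big)_{i+1,i+1},
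\]
and the vectors $e_i^+=(\alpha_i,1)^T$ and $e_i^-=(1,\beta_i)^T$.

\begin{lemma}\label{lem:split}
On $|\zeta|\ge2$ the functions $\alpha_i$ and $\beta_i$ are holomorphic and bounded by $1/2$, and their only zero is a simple one at infinity. Moreover,
\begin{equation}\label{eq:split}
A_ie_{i-1}^+=\alpha_i^{-1}e_i^+,\qquad A_ie_{i-1}^-=\beta_{i-1}e_i^-.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\alpha_i/a_i$ and $\beta_i/a_i$ are Stieltjes transforms of probability measures on $[0,1]$, and $a_i\le\|J-\frac12\|\le\frac12$. This gives the first claim. The Schur complement formula gives
\begin{equation}\label{eq:riccati}
a_i/\alpha_i=\zeta-b_i-a_{i-1}\alpha_{i-1},\qquad a_{i-1}/\beta_{i-1}=\zeta-b_i-a_i\beta_i,
\end{equation}
which is \eqref{eq:split}.
\end{proof}

In particular, the matrix with columns $e_i^+,e_i^-$ and its inverse are bounded on $|\zeta|\ge2$ by an absolute constant. Write $e^\pm=e_0^\pm$, let $\hat e^\pm$ be the dual basis of row vectors, and let $Q^\pm=e^\pm\hat e^\pm$. Then $Q^\pm$ are rank-one projections with $Q^++Q^-=I$. By \eqref{eq:split}, on $|\zeta|\ge2$,
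\begin{equation}\label{eq:bounded}
T_{i,0}Q^+T_{0,i'}\text{ is bounded if }i\le i',\qquad T_{i,0}Q^-T_{0,i'}\text{ is bounded if }i\ge i'.
\end{equation}

\subsection{The correlation kernel}\label{sec:kernel}

Let $\mathcal V_d$ be the space of $\CC^2$-valued holomorphic functions on $|\zeta|>2$ that are $\Ordo(\zeta^{d-1})$ at infinity. Thus $V$ consists of the polynomials in $\mathcal V_N$. Let $\sP$ be the operator that takes the polynomial part of a Laurent series at infinity. Let $L_{i,i'}:V\to V$ be the block of $L$ that maps column $i'$ to column $i$.

\begin{theorem}\label{thm:kernel}
For every sequence of weights, and for $|i|\le N$ and $-N<i'\le N$,
\[
L_{i,i'}=T_{i,0}\big(\sP Q^--\one_{i<i'}\big)T_{0,i'}=T_{i,0}\big(\one_{i\ge i'}-\sP Q^+\big)T_{0,i'}.
\]
\end{theorem}

\begin{proof}
The two expressions agree because $\sP$ is the identity on polynomials. Let $g\in V$. By \eqref{eq:L}, \eqref{eq:K} and the invertibility of $K$, the functions $\psi_i=L_{i,i'}g$ form the unique solution in $V$ of
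\[
\psi_i=A_i\psi_{i-1}+\delta_{i,i'}g,\qquad -N<i\le N.
\]
The proposed formula gives polynomials that solve this recursion. To bound their degree, write them as
\begin{equation}\label{eq:degree}
T_{i,0}(Q^--\one_{i<i'})T_{0,i'}g-T_{i,0}(1-\sP)Q^-T_{0,i'}g.
\end{equation}
The first term is in $\mathcal V_N$ by \eqref{eq:bounded}. So is the second, since $1-\sP$ has range in $\mathcal V_0$ and $\deg T_{i,0}\le N$.
\end{proof}

For periodic weights $Q^\pm$ are the eigenprojections of the product over one period. Writing $\sP$ and the extraction of coefficients as contour integrals then gives double integrals of the kind found in \cite{DK21,BD19,Ber21}.

\subsection{The critical point of the action function}\label{sec:omega}

Let $\mathrm d\mu_u(s)=s(1-s)\dd\nu_u(s)$. Since $\nu_u$ has mass $|u|$, we have $\zeta(\zeta-1)\partial_\zeta S=\sv_u(\zeta)-v$, where
\begin{equation}\label{eq:v}
\sv_u(\zeta)=\zeta+\zeta(1-\zeta)\int\frac{\mathrm d\nu_u(s)}{\zeta-s}=(1-|u|)\zeta+\int(1-s)\dd\nu_u(s)+\int\frac{\mathrm d\mu_u(s)}{\zeta-s}.
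\end{equation}
For $|u|<1$ the subset of $\HH$ on which $\im\sv_u>0$ is
\[
U_u=\Big\{\zeta\in\HH:\ \int\frac{\mathrm d\mu_u(s)}{|\zeta-s|^2}<1-|u|\Big\}.
\]
Maps of the form \eqref{eq:v} were studied by Biane \cite[Lemmas 2--4]{Bia97}. He proved that $U_u$ is the region above the graph of a continuous function, and that $\sv_u$ is a conformal map from $U_u$ onto $\HH$ which extends to a homeomorphism of the closures. (If $\mu_u=0$ this is trivial.) Let $\Omega_u:\overline\HH\to\overline{U_u}$ be the inverse map, and put $\Omega(u,v)=\Omega_u(v)$. A critical point of $S$ in $\HH$ lies on $\partial U_u$, so it equals $\Omega(u,v)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lip}
|\sv_u(\zeta)-\sv_u(\zeta')|\le2|\zeta-\zeta'|,\qquad\zeta,\zeta'\in\overline{U_u}.
\end{equation}

Cutting a finite Jacobi matrix in two is a perturbation of rank two. Hence $\nu_{u'}\ge\nu_u$ and $U_{u'}\subset U_u$ whenever $u$ lies between $0$ and $u'$. It follows that $|u|+\int|\zeta-s|^{-2}\dd\mu_u(s)$ is continuous and strictly increasing in $|u|$ on each side of $u=0$. Therefore, if $\mu_{\pm1}\ne0$, then $\Omega$ maps the part of the rough region with $\pm u>0$ bijectively onto $\HH$.

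\section{Convergence of the height function}\label{sec:main}

In this section we prove the main results, postponing the proofs of Theorem~\ref{thm:cumulants} and Proposition~\ref{prop:X}. All contours are positively oriented circles about the origin, of radius larger than $2$. For a real polynomial $f$ let
\[
Z_N(u,f)=\sum_{\text{particles }\rb_{i,j},\ i=\lfloor uN\rfloor}f\big(\lfloor j/2\rfloor/N\big).
\]
If $f(0)=0$, then $Z_N(u,f)=\int_0^1f'(v)H_N(u,v)\dd v$. Let $Z_N^*=Z_N$ if $u\le0$, and let $Z_N^*$ be the same sum over the holes if $u>0$.

Fix $-1<u_1\le\dots\le u_k<1$ and real polynomials $f_1,\dots,f_k$, and set $F_p=f_p\circ\sv_{u_p}$. Let $\eps_p=+$ if $u_p>0$ and $\eps_p=-$ otherwise. We write $p\succ q$ if $\eps_p=\eps_q$ and $\eps_p(p-q)>0$, that is, if $p$ is on the same side as $q$ and farther from the middle. With $Q^\pm$ defined from the limiting matrix $J$, set
\begin{equation}\label{eq:W}
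W^\eps(\zeta_1,\dots,\zeta_k)=-\sum_{\sigma\in\mathcal C_k}\frac{\Tr\cprod\eps_pQ^{\eps_p}(\zeta_p)}{\prod_p(\zeta_{\sigma(p)}-\zeta_p)},\qquad k\ge2.
\end{equation}
Cyclic sums of this form are familiar from matrix models \cite{BE09}.

\begin{theorem}\label{thm:cumulants}
\begin{enumerate}[(a)]
\item For $|u|<1$ and every real polynomial $f$,
\[
\lim_{N\to\infty}\frac1N\EE Z_N^*(u,f')=\frac1{2\pi\ii}\oint\frac{f(\sv_u(\zeta))}{\zeta(\zeta-1)}\dd\zeta.
\]
\item For $k\ge2$,
\[
\lim_{N\to\infty}\kappa\big(Z_N(u_1,f_1),\dots,Z_N(u_k,f_k)\big)=\frac1{(2\pi\ii)^k}\oint\!\cdots\!\oint W^\eps(\zeta_1,\dots,\zeta_k)\prod_pF_p(\zeta_p)\dd\zeta_p,
\]
where the radii are distinct and $|\zeta_p|>|\zeta_q|$ whenever $p\succ q$.
\end{enumerate}
\end{theorem}

To pass from contours to vertical lines we use Stieltjes inversion in the following form. Let $R$ be holomorphic in $\HH$ with bounded imaginary part. Assume that $R$ extends holomorphically to a neighborhood of infinity, is real on the real axis there, and vanishes at infinity. Then, for polynomials $f$ and a large circle,
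\begin{equation}\label{eq:inversion}
R(w)=\frac1\pi\int_\RR\frac{\im R(v+\ii0)}{v-w}\dd v,\qquad\frac1{2\pi\ii}\oint f\dd R=\frac1\pi\int_\RR f'(v)\im R(v+\ii0)\dd v.
\end{equation}

\subsection{The limit shape}

In \eqref{eq:shape}, the quantity $\im S(\Omega(u,v);u,v)$ is understood as the boundary value at $w=v$ of the imaginary part of $\Sigma(w)=S(\Omega_u(w);u,w)$, $w\in\HH$.

\begin{theorem}[Theorem \ref{thm:intro_shape}]\label{thm:shape}
We have $\sup|H_N/N-h|\to0$ in probability. In the ergodic case, let $I$ be a component of $(0,1)\setminus\supp\nu$, and let $\nu^I$ be the mass of $\nu$ to the right of $I$. Then $h(u,v)=1-v+\nu^Iu$ in a neighborhood of $\{0\}\times I$.
\end{theorem}

\begin{proof}
Substitute $\zeta=\Omega_u(w)$ in Theorem~\ref{thm:cumulants}(a), and apply \eqref{eq:inversion} to $R=\log(\Omega_u-1)-\log\Omega_u$. The limit becomes $\int_\RR f'\rho_u\dd v$, where
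\[
\rho_u(v)=\frac1\pi\big(\arg(\Omega_u(v)-1)-\arg\Omega_u(v)\big)\in[0,1].
\]
The function $\rho_u$ has compact support, and its moments are limits of moments of measures on $[0,1]$. Hence
\begin{equation}\label{eq:support}
\rho_u=0\text{ a.e.\ outside }[0,1],\quad\text{and so }\Omega_u(v)\in\RR\text{ for }v\notin[0,1].
\end{equation}
By Theorem~\ref{thm:cumulants}(b) the variance of $Z_N^*$ is bounded. So the empirical measure of the particles (for $u\le0$) or of the holes (for $u>0$) converges weakly in probability to $\rho_u\dd v$.

Since $\Omega_u(w)$ is a critical point of $S(\cdot\,;u,w)$, we have $\Sigma'=-R$. Thus $\Sigma(w)=\int\log(w-v)\rho_u(v)\dd v$ up to a real constant, and $\im\Sigma(v+\ii0)=\pi\int_v^1\rho_u$. This proves convergence at each point. The convergence is uniform because the height function has bounded increments between neighboring faces.

Finally, let $I'\subset I$ be a compact interval. For small $|u|$ we have $I'\subset\partial U_u$, and $\sv_u$ tends to the identity on $I'$ as $u\to0$. Hence $\Omega(u,v)\in I$ near $\{0\}\times I$. At such points $\frac1\pi\im S=1-v-|u|\nu^I$.
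\end{proof}

\subsection{The fluctuations}

We first separate the Gaussian part of \eqref{eq:W}.

\begin{lemma}\label{lem:W}
We have $W^\eps=W+\one_{k=2}\,\delta_{\eps_1,\eps_2}(\zeta_1-\zeta_2)^{-2}$, where $W$ does not depend on $\eps$. The function $W$ is holomorphic when all $|\zeta_p|>2$, and it is $\Ordo(\zeta_p^{-2})$ as $\zeta_p\to\infty$.
\end{lemma}

\begin{proof}
Note that $\eps Q^\eps=\one_{\eps=+}I-Q^-$. For $k=2$ this gives the claim with
\[
W=\frac{\Tr Q^-(\zeta_1)Q^-(\zeta_2)-1}{(\zeta_1-\zeta_2)^2}=-\frac12\Tr\Big(\frac{Q^-(\zeta_1)-Q^-(\zeta_2)}{\zeta_1-\zeta_2}\Big)^2.
\]
Let $k\ge3$. To see that $W^\eps$ does not depend on $\eps_p$, we replace the $p$th matrix in \eqref{eq:W} by $I$ and show that the sum vanishes. Fix a cycle on the other $k-1$ indices. Inserting $p$ between consecutive indices $q,q'$ multiplies its term by $(\zeta_p-\zeta_q)^{-1}-(\zeta_p-\zeta_{q'})^{-1}$. These factors sum to zero around the cycle.

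We may therefore take all $\eps_p=-$. A pole at $\zeta_p=\zeta_q$ is at most simple, and it comes from the cycles in which $p$ and $q$ are adjacent. Exchanging $p$ and $q$ pairs these cycles, and paired cycles have opposite residues. The decay holds because $Q^-$ is bounded and $\zeta_p$ occurs in two factors of each denominator.
\end{proof}

\begin{proposition}\label{prop:X}
\begin{enumerate}[(a)]
\item For $k\ge2$ and real polynomials $g_1,\dots,g_k$,
\[
\kappa(X(g_1),\dots,X(g_k))=\frac1{(2\pi\ii)^k}\oint\!\cdots\!\oint W(\zeta_1,\dots,\zeta_k)\prod_pg_p(\zeta_p)\dd\zeta_p.
\]
\item The law of $X$ determines $J$. It is Gaussian if and only if $a_i$ and $b_i$ do not depend on $i$.
\end{enumerate}
\end{proposition}

The next lemma expresses both parts in terms of $\Omega$.

\begin{lemma}\label{lem:pairing}
Let $F=f\circ\sv_u$ and $\tilde F=\tilde f\circ\sv_{\tilde u}$, where $f,\tilde f$ are real polynomials and $u$ lies between $0$ and $\tilde u\in(-1,1)$, possibly at an endpoint. Then, for $s\in[0,1]$,
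\begin{equation}\label{eq:pair_h}
(\sP F)(s)=\frac1\pi\int_0^1f'(v)\arg(\Omega(u,v)-s)\dd v+\mathrm{const},
\end{equation}
and
\begin{equation}\label{eq:pair_g}
\frac1{(2\pi\ii)^2}\oint\!\oint_{|\zeta|<|\tilde\zeta|}\frac{F(\zeta)\tilde F(\tilde\zeta)}{(\zeta-\tilde\zeta)^2}\dd\zeta\dd\tilde\zeta=\frac1\pi\int_0^1\!\!\int_0^1f'(v)\tilde f'(\tilde v)\,\mathcal G(\Omega(u,v),\Omega(\tilde u,\tilde v))\dd v\dd\tilde v.
\end{equation}
\end{lemma}

\begin{proof}
We have $(\sP F)(s)-(\sP F)(0)=\frac1{2\pi\ii}\oint F\dd\log\frac{\zeta-s}\zeta$. Apply \eqref{eq:inversion} to $R=\log(\Omega_u-s)-\log\Omega_u$. On the real line $0\le\im R\le\pi\rho_u$, so \eqref{eq:support} gives \eqref{eq:pair_h}.

Let $F^-=F-\sP F$. For $|\zeta|$ much larger than the radius of the contour,
\[
F^-(\zeta)=\frac1{2\pi\ii}\oint\frac{F(\zeta')}{\zeta-\zeta'}\dd\zeta'=\frac1{2\pi\ii}\oint f'(w)\log\Big(1-\frac{\Omega_u(w)}\zeta\Big)\dd w.
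\]
By \eqref{eq:support}, $\Omega_u$ extends by reflection to $\CC\setminus[0,1]$. We collapse the contour to $[0,1]$ and get
\begin{equation}\label{eq:potential}
-\im F^-(\zeta)=\int_0^1f'(v)\,\mathcal G(\zeta,\Omega_u(v))\dd v.
\end{equation}
Both sides are harmonic in $U_u$, so \eqref{eq:potential} holds there. By \eqref{eq:lip} we have $|\zeta-\Omega_u(v)|\ge\frac12|\sv_u(\zeta)-v|$. The integrand is therefore uniformly integrable for $\zeta$ in bounded subsets of $\overline{U_u}$, and \eqref{eq:potential} extends to $\overline{U_u}$.

Integrating first in $\zeta$, we see that the left-hand side of \eqref{eq:pair_g} equals $-\frac1{2\pi\ii}\oint\tilde F\dd F^-$. Since $U_{\tilde u}\subset U_u$, we may apply \eqref{eq:inversion} to $R=-F^-\circ\Omega_{\tilde u}$. Then \eqref{eq:potential} gives \eqref{eq:pair_g}.
\end{proof}

We define $\int_0^1f'(v)\mathfrak h(\Omega(u,v))\dd v$ by taking the integral inside $X$. By \eqref{eq:pair_h} it equals $X(\sP F)$. The corresponding integrals of $\pi^{-1/2}\mathfrak g^\pm$ are the centered Gaussian variables with covariance \eqref{eq:pair_g}.

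\begin{theorem}[Theorem \ref{thm:intro_fluct}]\label{thm:fluct}
As $N\to\infty$, jointly for $p=1,\dots,k$, in distribution and in moments,
\[
\int_0^1f_p'(v)\big(H_N-\EE H_N\big)(u_p,v)\dd v\longrightarrow\int_0^1f_p'(v)\Big(\tfrac1{\sqrt\pi}\,\mathfrak g^{\eps_p}+\mathfrak h\Big)(\Omega(u_p,v))\dd v.
\]
\end{theorem}

\begin{proof}
We may assume that $f_p(0)=0$, so that the left-hand side is the centered variable $Z_N(u_p,f_p)$. Repetitions among the pairs $(u_p,f_p)$ are allowed, so Theorem~\ref{thm:cumulants}(b) gives the limits of all joint cumulants. We split $W^\eps$ as in Lemma~\ref{lem:W}.

In the integral against $W$ we may replace each $F_p$ by $\sP F_p$. Indeed, the contribution of $F_p-\sP F_p$ vanishes when the $p$th contour is sent to infinity. By Proposition~\ref{prop:X}(a), this integral is the joint cumulant of the variables $X(\sP F_p)$. The remaining term occurs only for $k=2$ and $\eps_1=\eps_2$, and it is given by \eqref{eq:pair_g}.

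Thus all cumulants converge to those of the independent sum in the statement. This sum has finite exponential moments by Lemma~\ref{lem:X}, so it is determined by its moments.
\end{proof}

\begin{corollary}[Theorem \ref{thm:intro_rigid}]\label{cor:nongauss}
The law of the limit determines $J$. For each fixed $u$, the limit is Gaussian if and only if $J$ has constant coefficients. If the $c_x$ are i.i.d.\ and not deterministic, then almost surely the limit is non-Gaussian for every $u$. In that case its law is not almost surely constant.
\end{corollary}

\begin{proof}
For $u=0$ we have $\sv_0(\zeta)=\zeta$, and the limit is $X$ itself. For every $u$, the map $f\mapsto\sP(f\circ\sv_u)$ preserves degrees, so it is a bijection on polynomials. Hence the cumulants of order at least three vanish on the line $u$ if and only if those of $X$ do. The first two claims now follow from Proposition~\ref{prop:X}(b).

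For i.i.d.\ weights we are in the ergodic case. By \eqref{eq:jacobi}, $b_0$ is strictly increasing in $c_1$, so $b_0$ is not deterministic. By ergodicity, $(b_i)$ is almost surely non-constant. The law of the limit is not almost surely constant because it determines $b_0$.
\end{proof}

\subsection{Examples}

\begin{example}[The $t$-split two-periodic Aztec diamond]\label{ex:split}
Let $c_{2i-1}=c_{2i}$ alternate between $\gamma^2$ and $1$. Then $a_i=a=\frac12(\gamma+\gamma^{-1})^{-1}$, and $b_i$ alternates between $(1+\gamma^{\pm2})^{-1}$. Hence $\Tr A_2A_1=2+\zeta(\zeta-1)/a^2$. The Stieltjes transform of the density of states is half the logarithmic derivative of the larger eigenvalue of $A_2A_1$, namely
\[
g_\gamma(\zeta)=\frac{\zeta-\frac12}{\sqrt{\zeta(\zeta-1)\big(\zeta(\zeta-1)+(\gamma+\gamma^{-1})^{-2}\big)}},\qquad g_\gamma(\zeta)\sim\zeta^{-1}\text{ at infinity}.
\]
Up to a reflection, the model of \cite{She26} has parameter $\gamma_1$ for $u<2t-1$ and $\gamma_2$ for $u>2t-1$, where $t<\frac12$. On the smaller side $u<2t-1$, Theorem~\ref{thm:shape} gives the limit shape \eqref{eq:shape} with
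\[
\partial_\zeta S(\zeta;u,v)=\frac v\zeta+\frac{1-v}{\zeta-1}-(1-2t)\,g_{\gamma_2}(\zeta)-(2t-1-u)\,g_{\gamma_1}(\zeta).
\]
The rough region there is the set on which this function has a non-real zero. A description by the critical points of an action function was conjectured in \cite{She26}.
\end{example}

\begin{example}[Infinitely many facets]\label{ex:cantor}
By Lemma~\ref{lem:range}, there are weights with $a_i=a$ and $b_i=\frac12+2a\lambda\cos(2\pi\omega i+\vartheta)$, for any $\lambda>0$ and $0<a\le(4+4\lambda)^{-1}$. This is a rescaled almost Mathieu operator. For irrational $\omega$ its spectrum is a Cantor set \cite{AJ09}. So the limit shape has infinitely many facets with distinct slopes, and they cover a dense subset of the line $u=0$.
\end{example}

\begin{example}[One defect]\label{ex:defect}
Let $c_0\ne1$ and $c_x=1$ for $x\ne0$. Then $\nu_u$ is $|u|$ times the arcsine law, as for uniform weights, and $\sv_u(\zeta)=\zeta-|u|\sqrt{\zeta(\zeta-1)}$. The limit shape is that of the uniform model, with the arctic circle $u^2+(2v-1)^2=1$. But $b_1\ne b_2$, so the fluctuations are non-Gaussian on every vertical line.
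\end{example}

\begin{example}[Localization]
Let $a_i=a<\frac14$, and let the $b_i$ be i.i.d.\ with a bounded density on $[2a,1-2a]$. By the theorem of Kunz and Souillard \cite{KS80}, the disorder average of $\sup_{|f|\le1}|f(J)_{ij}|$ decays exponentially in $|i-j|$. By \eqref{eq:varX} below, almost surely $\sup_{\zeta\in\HH}\Var\mathfrak h(\zeta)<\infty$. Thus the two halves of the diamond are coupled only through a function whose variance stays bounded up to the middle line.
\end{example}

\section{Asymptotic analysis of the cumulants}\label{sec:asymptotics}

In this section we prove Theorem~\ref{thm:cumulants}. We write the cumulants as traces and use Lemma~\ref{lem:split} to replace the $2\times2$ matrices by scalars. The traces then localize, in the way found by Breuer and Duits \cite{BrD17} for banded matrices. Until Section~\ref{sec:proof}, all objects are defined from $J^{(N)}$. We write $i_p=\lfloor u_pN\rfloor$.

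\subsection{Reduction to traces}

Set
\[
\sL_{pq}=T_{i_p,0}\big(\sP Q^{\eps_q}-\one_{p\succ q}\big)T_{0,i_q},\qquad\mathsf M_\sigma=\cprod f_p(\sD)\,\sL_{p\sigma(p)}.
\]
Since $i_1\le\dots\le i_k$, Theorem~\ref{thm:kernel} shows that on $V$, for $p\ne q$,
\[
L_{i_p,i_q}-\one_{p<q}\delta_{i_p,i_q}=T_{i_p,0}(\sP Q^--\one_{p<q})T_{0,i_q}=-\eps_q\sL_{pq}.
\]
So Lemma~\ref{lem:cumulant} gives, for $k\ge2$,
\begin{equation}\label{eq:traces}
\kappa\big(Z_N(u_1,f_1),\dots,Z_N(u_k,f_k)\big)=-\eps_1\cdots\eps_k\sum_{\sigma\in\mathcal C_k}\Tr_V\mathsf M_\sigma.
\end{equation}
For $k=1$, the operator $\sL_{11}$ is the kernel of the particles if $u_1\le0$, and of the holes if $u_1>0$. In that case $\Tr_V\mathsf M_\sigma=\EE Z_N^*(u_1,f_1)$.

The operators $\sD$ and $\sL_{pq}$ preserve polynomials, and they preserve $\mathcal V_N$. For $\sD$ this follows from $N\sD\zeta^m=m\zeta^m+(N-1-m)\zeta^{m+1}$. For $\sL_{pq}$ it follows as in \eqref{eq:degree}, because $T_{i_p,0}(Q^{\eps_q}-\one_{p\succ q})T_{0,i_q}$ is bounded by \eqref{eq:bounded}. Every cycle has a step with $p\not\succ\sigma(p)$, and for this step $\sL_{p\sigma(p)}$ maps $\mathcal V_N$ into $V$. Hence $\mathsf M_\sigma$ maps $\mathcal V_N$ into $V$, and its traces on the two spaces agree.

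We now change basis. Let $I_p=(0,i_p]$ if $\eps_p=+$ and $I_p=(i_p,0]$ if $\eps_p=-$. Define
\[
\lambda_p=\begin{cases}\prod_{l\in I_p}\alpha_l^{-1},&\eps_p=+,\\ \prod_{l\in I_p}\beta_{l-1}^{-1},&\eps_p=-,\end{cases}\qquad\theta_p=\prod_{l\in I_p}\alpha_l\beta_{l-1},\qquad\Psi_p=\lambda_p\,\big(e_{i_p}^{\eps_p},\,e_{i_p}^{-\eps_p}\big).
\]
By Lemma~\ref{lem:split}, multiplication by the matrix $\Psi_p$ is a bijection from $\mathcal V_{N-|i_p|}$ to $\mathcal V_N$. Also, $|\theta_p|\le4^{-|i_p|}$, and $|\theta_p/\theta_q|\le1$ if $p\succ q$. Let $\sv_u^N$ be the first expression in \eqref{eq:v} with $\nu_u^N$ in place of $\nu_u$. We introduce the scalar operators
\[
\sC^{\eps,\eps'}=\hat e^{\eps}\,\sP\,e^{\eps'},\qquad\sd_p=\frac{\zeta(1-\zeta)}N\partial_\zeta+\sv_{u_p}^N(\zeta).
\]

\begin{lemma}\label{lem:conj}
We have
\begin{equation}\label{eq:step}
\Psi_p^{-1}\sL_{pq}\Psi_q=\begin{pmatrix}\sC^{\eps_p,\eps_q}-\one_{p\succ q}&0\\ \theta_p\,\sC^{-\eps_p,\eps_q}&-\one_{p\succ q}\,\theta_p/\theta_q\end{pmatrix}.
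\end{equation}
Moreover, $\Psi_p^{-1}\sD\Psi_p-\sd_pI$ is multiplication by a matrix function that is $\Ordo(1/N)$ on $3\le|\zeta|\le6$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the matrix $\Psi_p^{-1}T_{i_p,0}$ has rows $\hat e^{\eps_p}$ and $\theta_p\hat e^{-\eps_p}$. Likewise, $T_{0,i_q}\Psi_q$ has columns $e^{\eps_q}$ and $\theta_q^{-1}e^{-\eps_q}$. This gives \eqref{eq:step}.

Next, $\Psi_p^{-1}\sD\Psi_p=\sD+N^{-1}\zeta(1-\zeta)\Psi_p^{-1}\Psi_p'$. By Lemma~\ref{lem:split} and Cauchy's estimates, $\Psi_p^{-1}\Psi_p'=(\lambda_p'/\lambda_p)I+\Ordo(1)$ on the annulus. It remains to compute $\lambda_p'/\lambda_p$. Let $\eps_p=+$; the other case is symmetric. By \eqref{eq:riccati}, the numbers $a_l/\alpha_l$, $l\in I_p$, are the pivots in the Gaussian elimination of $\zeta-J_{I_p}$ with $a_0\alpha_0$ subtracted from its first entry. Hence
\[
\lambda_p\prod_{l\in I_p}a_l=\det(\zeta-J_{I_p})\,\Big(1-a_0\alpha_0\big((\zeta-J_{I_p})^{-1}\big)_{1,1}\Big).
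\]
The last factor is within $1/4$ of $1$ on $|\zeta|\ge2$. So $\lambda_p'/\lambda_p=N\int(\zeta-s)^{-1}\dd\nu_{u_p}^N(s)+\Ordo(1)$ on the annulus.
\end{proof}

\subsection{Localization of the traces}

We represent scalar operators by their matrices in the basis $(\zeta/4)^m$, $m\in\ZZ$. Call an $N$-dependent matrix $B$ \emph{tame} if, for some $C$ independent of $N$,
\[
|B_{m,m'}|\le C(1+|m|/N)^C\,\e^{-|m-m'|/C}.
\]
Call it \emph{upper} if the bound holds with an extra factor $\e^{-\max(-m,0)/C}$, and \emph{lower} if it holds with an extra factor $\e^{-\max(m,0)/C}$. Call it \emph{localized} if it is both upper and lower. The tame matrices form an algebra, in which the upper matrices and the lower matrices are two-sided ideals. So a product with an upper factor and a lower factor is localized. We write
\[
\tr_NB=\sum_{m<N-|i_1|}B_{m,m}.
\]
This sum is $\Ordo(N)$ if $B$ is upper, and $\Ordo(1)$ if $B$ is localized.

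Multiplication by holomorphic functions that are uniformly bounded on $3\le|\zeta|\le6$ is tame, and so is $N^{-1}\zeta\partial_\zeta$. The operator $\sP$ is upper and $1-\sP$ is lower. Since $\hat e^\eps e^{\eps'}=\delta_{\eps,\eps'}$,
\begin{equation}\label{eq:ideals}
\sC^{\eps,\eps'}\text{ is upper},\qquad\sC^{\eps,\eps'}-\delta_{\eps,\eps'}\text{ is lower}.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $\mathsf m_\sigma=\cprod f_p(\sd_p)\big(\sC^{\eps_p,\eps_{\sigma(p)}}-\one_{p\succ\sigma(p)}\big)$. If $k\ge2$, then $\mathsf m_\sigma$ is localized and
\[
\Tr_V\mathsf M_\sigma=\tr_N\mathsf m_\sigma+\Ordo(1/N).
\]
If $k=1$, the same equality holds with error $\Ordo(1)$.
\end{lemma}

\begin{proof}
The operator $\Psi_1^{-1}\mathsf M_\sigma\Psi_1$ on $\mathcal V_{N-|i_1|}$ has finite rank, and it is continuous for locally uniform convergence. Its trace is therefore the sum of its diagonal Laurent coefficients, that is, the sum of $\tr_N$ of its two diagonal entries. By Lemma~\ref{lem:conj}, it is an alternating product of the matrices \eqref{eq:step}, which we call steps, and of
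\[
\Psi_p^{-1}f_p(\sD)\Psi_p=f_p(\sd_p)I+N^{-1}B_p,
\]
where $B_p$ has tame entries. We expand the diagonal entries of this product into products of scalar operators. There is a step with $p\not\succ\sigma(p)$. All its entries are upper, and its $(2,2)$ entry is zero. In particular, every term is upper.

Since the steps are triangular, the terms with no factor $B_p$ add up to $\mathsf m_\sigma$. A term with $r$ such factors contributes $\Ordo(N^{1-r})$. This settles the case $k=1$. For $k\ge2$ it remains to show that $\mathsf m_\sigma$ is localized and that the terms with $r=1$ contribute $\Ordo(1/N)$.

Suppose first that the $\eps_p$ are not all equal. Then some step has $\eps_p=+$ and $\eps_{\sigma(p)}=-$. Its $(1,1)$ entry $\sC^{+,-}$ is localized by \eqref{eq:ideals}. Its only other non-zero entry is $\theta_p\sC^{-,-}$, which is $4^{-i_p}$ times an upper matrix. As $u_p>0$, both claims follow.

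Suppose now that all $\eps_p$ equal $\eps$. Then some step has $p\succ\sigma(p)$, and its $(1,1)$ entry $\sC^{\eps,\eps}-1$ is lower. So every term that uses only the $(1,1)$ entries of the steps is localized, and this includes $\mathsf m_\sigma$. A term that uses a $(2,1)$ entry of a step contains $\sC^{-\eps,\eps}$, and is also localized. Any other term with $r=1$ uses the $(2,2)$ entry of every step, and vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cumulants}}\label{sec:proof}

We need one more identity. In it, the operators $\sC^{\eps,\eps'}$ are defined from the limiting matrix $J$.

\begin{lemma}\label{lem:contour}
Let $k\ge2$, and let $F_1,\dots,F_k$ be holomorphic on $|\zeta|>2$ with at most a pole at infinity. With the contours of Theorem~\ref{thm:cumulants}(b),
\[
\sum_{m\in\ZZ}\Big(\cprod F_p\,\big(\sC^{\eps_p,\eps_{\sigma(p)}}-\one_{p\succ\sigma(p)}\big)\Big)_{m,m}=\frac1{(2\pi\ii)^k}\oint\!\cdots\!\oint\frac{\Tr\cprod Q^{\eps_p}(\zeta_p)}{\prod_p(\zeta_{\sigma(p)}-\zeta_p)}\prod_pF_p(\zeta_p)\dd\zeta_p.
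\]
\end{lemma}

\begin{proof}
For $p\ne q$ consider the operator that sends $g$ to the function
\[
\zeta_p\mapsto\frac1{2\pi\ii}\oint\frac{\hat e^{\eps_p}(\zeta_p)\,e^{\eps_q}(\zeta_q)}{\zeta_q-\zeta_p}\,g(\zeta_q)\dd\zeta_q.
\]
It equals $\sC^{\eps_p,\eps_q}$ if $|\zeta_p|<|\zeta_q|$, and $\sC^{\eps_p,\eps_q}-\delta_{\eps_p,\eps_q}$ if $|\zeta_p|>|\zeta_q|$. By the choice of radii, it equals $\sC^{\eps_p,\eps_q}-\one_{p\succ q}$ in both cases. So the product on the left is an integral operator with a smooth kernel on the first circle. The sum of its diagonal Fourier coefficients is the integral of this kernel over the diagonal. Finally, $\prod_p\hat e^{\eps_p}(\zeta_p)e^{\eps_{\sigma(p)}}(\zeta_{\sigma(p)})=\Tr\cprod Q^{\eps_p}(\zeta_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cumulants}]
By Assumption~\ref{ass}, the functions $\alpha_0$, $\beta_0$ and $\sv_u^N$ converge uniformly on $3\le|\zeta|\le6$.

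(b) Each fixed entry of $f_p(\sd_p)$ converges to the corresponding entry of multiplication by $F_p$. The entries of $\sC^{\eps,\eps'}$ converge as well, and $N-|i_1|\to\infty$. Write $\tr_N\mathsf m_\sigma$ as a sum over the indices of all its factors. One factor is upper and one is lower, so the summand decays exponentially in all these indices, uniformly in $N$. By dominated convergence, $\tr_N\mathsf m_\sigma$ tends to the left-hand side in Lemma~\ref{lem:contour}. Together with \eqref{eq:traces} and Lemma~\ref{lem:scalar}, this proves (b).

(a) Take $k=1$, $u_1=u$ and $f_1=f'$. By \eqref{eq:ideals}, $\sC^{\eps,\eps}-\sP$ is localized. So Lemma~\ref{lem:scalar} gives
\[
\EE Z_N^*(u,f')=\sum_{0\le m<N-|i_1|}f'(\sd_1)_{m,m}+\Ordo(1).
\]
Uniformly for $0\le m\le N$ and $|\zeta|=4$, we have $\zeta^{-m}f'(\sd_1)\zeta^m=f'\big(\sv_u(\zeta)+\frac mN(1-\zeta)\big)+o(1)$. After division by $N$ we get a Riemann sum, whose limit is
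\[
\frac1{2\pi\ii}\oint\int_0^{1-|u|}f'\big(\sv_u+\eta(1-\zeta)\big)\dd\eta\,\frac{\mathrm d\zeta}\zeta=\frac1{2\pi\ii}\oint\frac{f(\sv_u)-f\big(\sv_u+(1-|u|)(1-\zeta)\big)}{\zeta(\zeta-1)}\dd\zeta.
\]
By \eqref{eq:v}, the second term in the numerator is bounded at infinity, so it does not contribute.
\end{proof}

\section{The field $X$}\label{sec:X}

In this section we construct $X$ and prove Proposition~\ref{prop:X}. The existence of the limit is essentially contained in \cite{BrD17}; we include the short proof.

\begin{lemma}\label{lem:X}
For real polynomials $f$, the variables $X_n(f)$ converge jointly, in distribution and in moments, to centered variables $X(f)$ with all exponential moments finite. For $k\ge2$,
\begin{equation}\label{eq:cumX}
\kappa(X(g_1),\dots,X(g_k))=(-1)^{k-1}\sum_{\sigma\in\mathcal C_k}\Tr\cprod g_p(J)\,(\Pi-\one_{p<\sigma(p)}).
\end{equation}
Moreover,
\begin{equation}\label{eq:varX}
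\Var X(f)=\sum_{i\le0<j}f(J)_{ij}^2\le a_0^2\max_{[0,1]}|f'|^2.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cumulant} gives \eqref{eq:cumX} for $X_n$, with $J_{(-n,n]}$ in place of $J$. Each product consists of banded matrices and contains both $\Pi$ and $\Pi-1$. So it has finitely many non-zero entries, and it does not depend on $n$ once $n$ is large.

Let $B=f(J_{(-n,n]})$ and $B_0=\Pi B\Pi+(1-\Pi)B(1-\Pi)$. Then $\EE\,\e^{X_n(f)}=\det(\Pi\e^{-B_0}\e^B\Pi)$, where the determinant is taken on the range of $\Pi$. By Duhamel's formula,
\[
\|\e^{-B_0}\e^B-1\|_1\le\e^{2\|B\|}\|B-B_0\|_1,
\]
and $B-B_0$ has rank at most $2\deg f$. Hence $\EE\,\e^{X_n(f)}$ is bounded in $n$ for each $f$. This gives the exponential moments, and the method of moments gives the convergence.

Finally, $\Var X_n(f)=\frac12\|[\Pi,B]\|_2^2$. In the basis $\psi_r$ this equals $\frac12\sum_{r,r'}(f(s_r)-f(s_{r'}))^2|\langle\psi_r,\Pi\psi_{r'}\rangle|^2$. For $f(s)=s$ it equals $a_0^2$. This proves \eqref{eq:varX}.
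\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}(a)]
We find a basis in which multiplication by $\zeta$ is $J$ and $\sC^{-,-}$ is $\Pi$. Let $(\pi_j,\pi_j')$ be the first row of $T_{j,0}$, and let $\Delta=1-\alpha_0\beta_0$. Set
\[
y_j^\pm=\Delta^{-1}(\pi_j,\pi_j')\,e^\pm,\qquad j\in\ZZ.
\]
Both sequences solve $Jy=\zeta y$. By Lemma~\ref{lem:split}, $y_j^+$ has exact order $\zeta^{j-1}$ at infinity, and $y_j^-$ has exact order $\zeta^{-j}$. A direct computation gives
\[
y_j^+e^--y_j^-e^+=(\pi_j',-\pi_j)^T,
\]
which is a polynomial. If $j\le0$, then $\sP(y_j^+e^-)=0$. If $j\ge1$, then $\sP(y_j^-e^+)=0$, so $\sP(y_j^+e^-)$ is this polynomial. Applying $\hat e^-$, we get
\[
\sC^{-,-}y_j^+=\one_{j\ge1}\,y_j^+.
\]

Thus $\cprod g_p\,(\sC^{-,-}-\one_{p<\sigma(p)})$ acts on the functions $y_j^+$ by the matrix $\cprod g_p(J)(\Pi-\one_{p<\sigma(p)})$, which has finitely many non-zero entries. Both $(y_j^+)$ and $(\zeta^m)$ are topological bases of the space of formal Laurent series in $1/\zeta$. On this space the operator is continuous and has finite rank. So its diagonal sums in the two bases agree.

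Now apply Lemma~\ref{lem:contour} with all $\eps_p=-$, in which case $p\succ q$ means $p<q$. It turns \eqref{eq:cumX} into the integral of $W^{-,\dots,-}\prod_pg_p$. We may replace $W^{-,\dots,-}$ by $W$, since $(\zeta_1-\zeta_2)^{-2}$ integrates to zero against polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}(b)]
Let $X_*=X(s\mapsto s)$ and $B=f(J)$. In \eqref{eq:cumX} take $g_2=f$, and $g_p(s)=s$ for $p\ne2$. In every cycle, the factor with index $1$ appears as $\Pi J(1-\Pi)$, whose only non-zero entry is $a_0$, at position $(1,0)$. For $k\ge3$ the factor with index $k$ appears as the transpose of this matrix. Summing over the one, two and six cycles for $k=2,3,4$, we obtain
\begin{align*}
\kappa(X_*,X(f))&=a_0B_{0,1},\\
\kappa(X_*,X(f),X_*)&=a_0^2(B_{0,0}-B_{1,1}),\\
\kappa(X_*,X(f),X_*,X_*)&=a_0^2\big((b_0-b_1)(B_{0,0}-B_{1,1})+a_{-1}B_{-1,0}+a_1B_{1,2}-2a_0B_{0,1}\big).
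\end{align*}
Summing a power series, we see that the law of $X$ determines the right-hand sides also for $B=(\zeta-J)^{-1}$ with $|\zeta|\ge2$. For this $B$ the Schur complement formula gives
\[
B_{0,0}=\frac{\alpha_0}{a_0\Delta},\quad B_{1,1}=\frac{\beta_0}{a_0\Delta},\quad B_{0,1}=\frac{\alpha_0\beta_0}{a_0\Delta},\quad B_{-1,0}=\alpha_{-1}B_{0,0},\quad B_{1,2}=\beta_1B_{1,1}.
\]
So the second cumulants determine $a_0^2=\Var X_*$ and $\alpha_0\beta_0$. The third cumulants then determine $\alpha_0-\beta_0$. As $\alpha_0+\beta_0\sim2a_0/\zeta$ at infinity, we recover $\alpha_0$ and $\beta_0$. By \eqref{eq:riccati}, these determine all the coefficients of $J$.

Suppose that $X$ is Gaussian. The vanishing of the third cumulants gives $\alpha_0=\beta_0$. So $J$ is symmetric under the reflection $i\mapsto1-i$, and in particular $a_{-1}\alpha_{-1}=a_1\beta_1$. The vanishing of the fourth cumulants then gives $a_1\beta_1=a_0\beta_0$. Since $a_i\beta_i\sim a_i^2/\zeta$, we get $a_1=a_0$ and $\beta_1=\beta_0$. Thus $J_{(0,\infty)}$ is invariant under the shift. By the reflection symmetry, $J$ has constant coefficients.

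For the converse we use the central limit theorem of Breuer and Duits \cite{BrD17}: if the recurrence coefficients of $n$-point orthogonal polynomial ensembles at the indices $n+i$ converge to limits that do not depend on $i$, then centered polynomial linear statistics converge to Gaussians. The process defining $X_n$ is the $n$-point orthogonal polynomial ensemble whose recurrence matrix is $J_{(-n,n]}$, read from its right end. So $X$ is Gaussian if $J$ has constant coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ09} A.~Avila and S.~Jitomirskaya. The Ten Martini Problem. \emph{Ann. of Math.} 170 (2009).

\bibitem{BE09} M.~Berg\`ere and B.~Eynard. Determinantal formulae and loop equations. arXiv:0901.3273.

\bibitem{Ber21} T.~Berggren. Domino tilings of the Aztec diamond with doubly periodic weightings. \emph{Ann. Probab.} 49 (2021).

\bibitem{BB23} T.~Berggren and A.~Borodin. Geometry of the doubly periodic Aztec dimer model. arXiv:2306.07482.

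\bibitem{BBr26} T.~Berggren and N.~Bradinoff. Marked GUE-corners process in doubly periodic dimer models. arXiv:2603.27906.

\bibitem{BD19} T.~Berggren and M.~Duits. Correlation functions for determinantal processes defined by infinite block Toeplitz minors. \emph{Adv. Math.} 356 (2019).

\bibitem{BN25} T.~Berggren and M.~Nicoletti. Gaussian free field and discrete Gaussians in periodic dimer models. arXiv:2502.07241.

\bibitem{Bia97} P.~Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46 (1997).

\bibitem{BdT24} C.~Boutillier and B.~de Tili\`ere. Fock's dimer model on the Aztec diamond. arXiv:2405.20284.

\bibitem{BrD17} J.~Breuer and M.~Duits. Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients. \emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem{BG18} A.~Bufetov and V.~Gorin. Fluctuations of particle systems determined by Schur generating functions. \emph{Adv. Math.} 338 (2018).

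\bibitem{BPZ25} A.~Bufetov, L.~Petrov and P.~Zografos. Domino tilings of the Aztec diamond in random environment and Schur generating functions. arXiv:2507.08560.

\bibitem{CD26} D.~Chelkak and Z.~Deiman. Domino tilings of black-and-white Temperleyan cylinders. arXiv:2601.13332.

\bibitem{CJ16} S.~Chhita and K.~Johansson. Domino statistics of the two-periodic Aztec diamond. \emph{Adv. Math.} 294 (2016).

\bibitem{CJY15} S.~Chhita, K.~Johansson and B.~Young. Asymptotic domino statistics in the Aztec diamond. \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{DK21} M.~Duits and A.~B.~J.~Kuijlaars. The two-periodic Aztec diamond and matrix valued orthogonal polynomials. \emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem{Hua26} J.~Huang. Height fluctuation for lozenge tilings of polygons. arXiv:2609.04789.

\bibitem{Ken97} R.~Kenyon. Local statistics of lattice dimers. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).

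\bibitem{Ken01} R.~Kenyon. Dominos and the Gaussian free field. \emph{Ann. Probab.} 29 (2001).

\bibitem{KO07} R.~Kenyon and A.~Okounkov. Limit shapes and the complex Burgers equation. \emph{Acta Math.} 199 (2007).

\bibitem{KOS06} R.~Kenyon, A.~Okounkov and S.~Sheffield. Dimers and amoebae. \emph{Ann. of Math.} 163 (2006).

\bibitem{KS80} H.~Kunz and B.~Souillard. Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires. \emph{Comm. Math. Phys.} 78 (1980).

\bibitem{MT25} Q.~Moulard and F.~Toninelli. Dimers with layered disorder. arXiv:2507.11964.

\bibitem{Pas06} L.~Pastur. Limiting laws of linear eigenvalue statistics for unitary invariant matrix models. arXiv:math/0608719.

\bibitem{She25} M.~Shea. Split two-periodic Aztec diamond. Preprint, 2025.

\bibitem{She26} M.~Shea. The $t$-split two-periodic Aztec diamond model. arXiv:2606.19507.

\bibitem{Tes00} G.~Teschl. \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}. Amer. Math. Soc., 2000.

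\bibitem{Zog25} P.~Zografos. Quenched and annealed CLTs for the one-periodic Aztec diamond in random environment. arXiv:2510.11846.

\end{thebibliography}

\end{document}
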